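\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[pro]{Definition}
\newtheorem{remark}[pro]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\we}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tM}{\tilde M}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

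\begin{document}

\title[Uniformization with nonvanishing curvature]
{Uniformization of pseudo-conformal quaternionic $CR$ manifolds with nonvanishing curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseevsky and Kamishima uniformized a pseudo-conformal quaternionic $CR$ manifold under the hypothesis that its curvature tensor $T$ vanishes. We remove this hypothesis for closed manifolds of definite signature, and for closed manifolds of any signature with finite fundamental group. If $T\not\equiv0$, the universal covering is a twisted product of a quaternionic contact Einstein manifold and a space form. In the positive definite case it is a bundle with compact $3$-Sasakian fiber over a quaternionic hyperbolic space, so that $T$ vanishes automatically for most fundamental groups. We show by examples that the uniformization can fail when the signature is indefinite and the fundamental group is infinite.
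\end{abstract}

\maketitle

\section*{Introduction}

A conformally flat manifold develops into the round sphere, and Kuiper \cite{Ku} observed that the developing map is an isomorphism when the manifold is closed and simply connected. Alekseevsky and Kamishima \cite{AK} studied a quaternionic counterpart in dimension $4n+3$, where $n=p+q$. A \emph{quaternionic $CR$ structure} of type $(3+4p,4q)$ is an $\im\HH$-valued $1$-form $\om$ which defines a pseudo-Sasakian $3$-structure. A \emph{pseudo-conformal quaternionic $CR$ manifold} is covered by such forms, related on overlaps by $\om'=\bar\lambda\om\lambda$. They constructed an invariant curvature tensor $T$. Their main theorem \cite[Theorem C]{AK} says that if $T=0$, then the manifold is uniformized over the quadric $S^{3+4p,4q}\subset\HP^{n+1}$ with respect to $\PSp(p+1,q+1)$.

Ivanov and Vassilev \cite{IV} later proved such a flatness criterion for all the quaternionic contact (qc) structures of Biquard \cite{Bi}, and Alt \cite{Alt} derived it from the theory of parabolic geometries. Ivanov, Minchev and Vassilev found the qc-Einstein forms in the flat conformal class \cite{IMV1} and the structure equations of qc-Einstein manifolds \cite{IMV2}. They also solved the qc Yamabe equation on compact locally $3$-Sasakian manifolds \cite{IMV3}. These results concern either a flat structure or a single given Einstein metric. We consider the remaining problem, in which $T\neq0$ and the Einstein forms exist only locally. As far as we know, these manifolds have not been determined before.

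Throughout, $M$ is connected, $n\geq1$, and $\tM$ is the universal covering. We work in a class larger than that of \cite{AK}. A defining form $\om$ is an \emph{Einstein form of sign} $\ep\in\{1,0,-1\}$ if $d\om+\ep\,\om\we\om$ has a $3$-dimensional null space. We call $M$ \emph{locally Einstein} if such a form exists near every point. Pseudo-conformal quaternionic $CR$ manifolds are those for which $\ep=1$ can be chosen near every point.

In \S\ref{s:dev} we see that the local Einstein forms are parametrized by vectors of one quaternionic Hermitian space $\cP$, which may be degenerate. We call $k=\dim_\HH\cP-1$ the \emph{rank} of $M$. A developing map then exists whether or not $T$ vanishes.

\vskip0.2cm
\noindent{\bf Theorem A.}
{\em A locally Einstein manifold $M$ of signature $(p,q)$ and rank $k$ has a canonical $\pi_1(M)$-equivariant map $\dev:\tM\to\HP^k$. One of the following holds.
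\begin{itemize}
\item[(i)] $T\equiv0$, $k=n+1$, and $\dev$ is the usual developing map into $S^{3+4p,4q}$.
\item[(ii)] $T$ vanishes on no nonempty open set, $k\leq n-1$, and $\dev$ is a submersion.
\end{itemize}
The value $k=n-1$ occurs in every signature.}
\vskip0.2cm

The new model spaces are constructed in \S\ref{s:model}. Let $N$ carry a global Einstein form of sign $\ep$ with complete Reeb fields, and let $\Sigma$ be a space form of sign $-\ep$. The \emph{twisted product} $N*\Sigma$ is the quotient of $N\times\Sigma$ by the group $\Sp(1)$ or $\RR^3$ generated by the differences of the Reeb fields. Every twisted product is locally Einstein. Our main result, proved in \S\ref{s:def}, is the converse for closed manifolds of definite signature.

\vskip0.2cm
\noindent{\bf Theorem B.}
{\em Let $M$ be a closed locally Einstein manifold of signature $(n,0)$ and rank $k$. If $T\not\equiv0$, then $\tM\cong N*\Sigma$, where $N$ is a simply connected nonflat qc-Einstein manifold of dimension $4(n-k)+3\geq7$. The map $\dev$ is a fiber bundle over its image, with fiber $N$. One of the following holds.
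\begin{itemize}
\item[(i)] $N$ is a compact $3$-Sasakian manifold and $\Sigma=\Sp(k,1)/\Sp(k)$. The image of $\dev$ is the quaternionic hyperbolic space $\HH^k_\HH$, and $\pi_1(M)$ maps with finite kernel onto a uniform lattice of $\PSp(k,1)$.
\item[(ii)] $N$ is a compact principal $3$-torus orbibundle over a hyperk\"ahler orbifold, and $\Sigma$ is the quaternionic Heisenberg group. The image of $\dev$ is the affine space $\HH^k$, on which $\pi_1(M)$ acts with finite kernel as a crystallographic group.
\item[(iii)] $N$ is a complete qc-Einstein manifold of sign $-1$ with cocompact automorphism group, and $\Sigma=S^{4k+3}$. The image of $\dev$ is $\HP^k$.
\end{itemize}
If $M$ is a pseudo-conformal quaternionic $CR$ manifold of type $(3+4n,0)$, then {\rm(i)} holds.}
\vskip0.2cm

The other definite type $(3,4n)$ is covered as well, on replacing $\om$ by $-\om$. Case (i) occurs for every compact simply connected $3$-Sasakian manifold $N$ other than the round sphere and every $k\geq0$ (Remark \ref{r:examples}).

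For $k\geq1$ a uniform lattice of $\PSp(k,1)$ is a one-ended word hyperbolic group. In case (i), moreover, $\tM$ is homotopy equivalent to the closed manifold $N$. Hence the hypothesis $T=0$ of \cite{AK} is often superfluous.

\vskip0.2cm
\noindent{\bf Corollary.}
{\em Let $M$ be a closed pseudo-conformal quaternionic $CR$ manifold of type $(3+4n,0)$. Then $T\equiv0$, unless $\pi_1(M)$ is finite or maps with finite kernel onto a uniform lattice of $\PSp(k,1)$ with $1\leq k\leq n-1$. In particular $M$ is uniformized over $S^{4n+3}$ if $\pi_1(M)$ contains $\ZZ^2$, is infinite amenable, or is a nontrivial free product. The same holds if $M$ is aspherical, or if $\dim M=7$ and $\pi_1(M)$ is infinite.}
\vskip0.2cm

In \S\ref{s:finite} we prove a theorem of Kuiper type with no condition on the curvature or the signature.

\vskip0.2cm
\noindent{\bf Theorem C.}
{\em Let $M$ be a closed pseudo-conformal quaternionic $CR$ manifold of type $(3+4p,4q)$ with finite fundamental group. Then
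\[
\tM\cong N*S^{4j+3}=(N\times S^{4j+3})/\Sp(1)
\]
for some $0\leq j\leq q$ and some closed simply connected quaternionic $CR$ manifold $N$ of type $(3+4p,4(q-j))$.}
\vskip0.2cm

It is natural to ask whether every closed nonflat example is covered by a twisted product. We show in \S\ref{s:ex} that this is false.

\vskip0.2cm
\noindent{\bf Theorem D.}
{\em For all $p,q\geq1$ there is a closed locally Einstein manifold $M$ of signature $(p,q)$, with $T\not\equiv0$ and $\pi_1(M)=\ZZ$, such that $\tM$ is not a twisted product. If $q\geq2$, it is a pseudo-conformal quaternionic $CR$ manifold of type $(3+4p,4q)$.}
\vskip0.2cm

Thus the decomposition in Theorem B extends to no indefinite signature. Within the smaller class of \cite{AK} we leave one case undecided, namely type $(3+4p,4)$ with $p\geq1$ and infinite fundamental group.

Several ideas come from conformal geometry. The description of Einstein scales by parallel tractors is found in \cite{BEG}; compare \cite{CGH}. The twisted product is a quaternionic version of the special Einstein product in the theory of decomposable conformal holonomy \cite{Ar}, \cite{GL}. For the relation between hyperk\"ahler cones and qc structures see \cite{Bi}, \cite{GNW}. Case (ii) of Theorem B requires us to exclude similarity holonomy, a problem treated by Fried \cite{Fr} for flat Riemannian similarity manifolds. Here we use an invariant density in the manner of Gauduchon \cite{Ga}, and afterwards the argument of Cheeger and Gromoll \cite{CG}.

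\section{Einstein forms and the curvature tensor}\label{s:ein}

Quaternionic vector spaces are right $\HH$-modules, and Hermitian forms satisfy $\la xa,yb\ra=\bar a\la x,y\ra b$. We write $x^{\perp}$ for the orthogonal complement with respect to $\la\,,\ra$, and $x^{\perp_\RR}$ for that with respect to $\re\la\,,\ra$. For $1$-forms, $(\alpha\we\beta)(u,u')=\alpha(u)\beta(u')-\alpha(u')\beta(u)$. In particular $\la\theta\we\theta\ra(u,u')=2\im\la\theta u,\theta u'\ra$.

A \emph{pseudo-conformal quaternionic structure} of signature $(p,q)$ on $M^{4n+3}$ is given by local $\im\HH$-valued $1$-forms $\om$, surjective at each point and related by $\om'=\bar\lambda\om\lambda$ with local $\HH^*$-valued functions $\lambda$. It is required that $\cD=\Null\om$ carry an $\HH$-module structure and a Hermitian form of signature $(p,q)$ with $d\om=2\im\la\,,\ra$ on $\cD$. Both are determined by $\om$. (Compare \cite[\S1]{AK}.) All local forms $\bar\lambda\om\lambda$ are called \emph{admissible}, and isomorphisms are required to preserve this class. Put $g^{\cD}=\re\la\,,\ra$.

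\begin{definition}
An admissible form $\om$ on an open set $U$ is an \emph{Einstein form of sign} $\ep\in\{1,0,-1\}$ if there is a projection $\theta:TU\to\cD$ such that
\begin{equation}\label{e:ein}
d\om+\ep\,\om\we\om=\la\theta\we\theta\ra .
\end{equation}
A manifold with a global Einstein form is called \emph{qc-Einstein}.
\end{definition}

The case $\ep=1$ is the quaternionic $CR$ structure of \cite[\S2]{AK}. In definite signature, \eqref{e:ein} is the structure equation of \cite{IMV2} up to normalization. Replacing $\om$ by $-\om$ reverses $\ep$ and exchanges $p$ and $q$.

Put $V=\ker\theta$. For $a\in\im\HH$ the \emph{Reeb field} $\xi(a)$ is the section of $V$ with $\om(\xi(a))=a$. By Cartan's formula $L_{\xi(a)}\om=-\ep[a,\om]$. So the flow of $\xi(a)$ rotates $\om$ by constants and preserves $V$, and \eqref{e:ein} gives
\begin{equation}\label{e:reeb}
[\xi(a),\xi(b)]=\ep\,\xi([a,b]).
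\end{equation}
A function is \emph{basic} if it is constant along $V$. In signature $(n,0)$ we use the Riemannian metric $g=|\om|^2+|\theta|^2$.

\begin{lemma}\label{l:T}
Let $\om$ be an Einstein form of sign $\ep$.
\begin{itemize}
\item[(1)] There is a unique $\HH$-linear metric connection $\nabla^{\cD}$ on $\cD$ such that $d^{\cD}\theta+\ep\,\theta\we\om=0$.
\item[(2)] Define $TY=R^{\cD}Y-\ep\,\theta\we\la\theta,Y\ra$ for $Y\in\cD$. Then $\iota_\xi T=0$ for $\xi\in V$, and on $\cD$ the tensor $T$ has the symmetries of a hyperk\"ahler curvature tensor.
\item[(3)] Near each point there are coordinates in which $\om$ is real analytic.
\end{itemize}
\end{lemma}

\begin{proof}
The difference of two connections as in (1) is a $1$-form $S$ with skew-symmetric values and $S\we\theta=0$. Hence $S=0$ on $V$. On $\cD$ the tensor $g^{\cD}(S(u)u',u'')$ is symmetric in $u,u'$ and skew in $u',u''$, so it vanishes.

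We use two facts whose proofs do not involve the signature. An almost hyper-Hermitian manifold with closed K\"ahler forms is hyperk\"ahler \cite[Lemma 6.8]{Hi}. A hyperk\"ahler structure is real analytic, because it is recovered from holomorphic data on its twistor space \cite[\S3(F)]{HKLR}.

Let $\ep=0$. The closed form $d\om$ has null space $V$, so it descends to a local leaf space $B$ of $V$ and makes $B$ hyperk\"ahler. The pullback of the Levi-Civita connection satisfies (1) and (2). If $\alpha$ is an analytic primitive of $d\om$ on $B$, then locally $\om=dt+\alpha$. The function $t$ together with analytic coordinates on $B$ gives (3).

Let $\ep=\pm1$. Put $\cE=z\HH\oplus\cD$, an orthogonal sum with $\la z,z\ra=\ep$. On $\RR^+\times U$ the form $\beta=z\,dr+r(\ep z\om+\theta)$ identifies the tangent bundle with $\cE$, and \eqref{e:ein} gives
\[
\la\beta\we\beta\ra=2r\,dr\we\om+r^2\bigl(\la\theta\we\theta\ra-\ep\,\om\we\om\bigr)=d(r^2\om).
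\]
So $\RR^+\times U$ is hyperk\"ahler. Its metric is a cone metric, whence $\nabla(rz)=\beta$. Along $r=1$ we obtain
\begin{equation}\label{e:cone}
\nabla z=\ep z\om+\theta,\qquad \nabla Y=\nabla^{\cD}Y-\ep z\la\theta,Y\ra ,
\end{equation}
where $\nabla^{\cD}$ is the projection of $\nabla$ to $\cD$. Since $\nabla$ is torsion free, its curvature $R$ annihilates $z$. The $\cD$-component of $Rz=0$ is the equation in (1). By $\HH$-linearity and pair symmetry, $R$ vanishes if any argument lies in $z\HH=\beta(\RR\partial_r\oplus V)$. By \eqref{e:cone}, $RY=TY$. This proves (2). The Euler field is analytic because its covariant derivative is the identity. So the hypersurface $r=1$ and the form $\om=\la z,\nabla z\ra$ on it are analytic.
\end{proof}

For $\ep=1$, the Gauss equation shows that $T$ is the curvature of the pseudo-Sasakian metric minus the tensor of constant curvature $1$. This is the tensor $T$ of \cite[\S9]{AK}.

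\section{Tractor bundle}\label{s:tractor}

By a \emph{tractor bundle} on $U$ we mean a quaternionic Hermitian bundle $\cT$ of signature $(p+1,q+1)$, with an $\HH$-linear metric connection $\nabla$ and a null line subbundle $\cL$, such that
\[
TU\longrightarrow X^{\perp_\RR}/\cL,\qquad u\mapsto\nabla_uX
\]
is an isomorphism for a local generator $X$ of $\cL$. Denote the curvature by $\Omega$ and put $\om_X=\la X,\nabla X\ra$. Then $\om_{X\lambda}=\bar\lambda\om_X\lambda$. On the space $\cL^\times$ of nonzero vectors of $\cL$ we also write $X$ for the tautological section. There
\begin{equation}\label{e:solder}
\nabla X:T\cL^\times\longrightarrow X^{\perp_\RR}\quad\text{is an isomorphism.}
\end{equation}

Given an Einstein form $\om$ of sign $\ep$, put $\cT_\om=X\HH\oplus\cD\oplus v\HH$ and $\cL=X\HH$. Here $X$ and $v$ are orthogonal to $\cD$, and
\[
\la X,X\ra=0,\qquad\la v,X\ra=1,\qquad\la v,v\ra=-\ep .
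\]
With $y=v+\ep X$ and $Y$ a section of $\cD$, define a metric connection by
\begin{equation}\label{e:conn}
\nabla v=0,\qquad\nabla X=y\om+\theta,\qquad\nabla Y=\nabla^{\cD}Y-y\la\theta,Y\ra .
\end{equation}

\begin{lemma}\label{l:tractor}
{\rm(1)} $\cT_\om$ is a tractor bundle with $\om_X=\om$. Its curvature vanishes on $X$ and $v$ and equals $T$ on $\cD$.

{\rm(2)} Let $\cT$ be a tractor bundle with $\Omega\cL=0$. Let $v$ be a parallel section with $\la v,v\ra=-\ep\in\{-1,0,1\}$, and let $X$ be a generator of $\cL$ with $\la v,X\ra=1$. Then $\om=\om_X$ is an Einstein form of sign $\ep$, and $\cT\cong\cT_\om$.
\end{lemma}

\begin{proof}
Any connection of the form \eqref{e:conn} satisfies
\begin{equation}\label{e:OX}
\Omega X=y\bigl(d\om+\ep\,\om\we\om-\la\theta\we\theta\ra\bigr)+\bigl(d^{\cD}\theta+\ep\,\theta\we\om\bigr).
\end{equation}
In (1) this vanishes, and $\Omega v=0$. So $\Omega$ preserves $\cD$, and \eqref{e:conn} gives $\Omega Y=TY$.

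In (2) put $y=v+\ep X$ and $\theta=\nabla X-y\om$. Then $\theta$ takes values in $\{X,v\}^\perp$ and identifies $\Null\om$ with this bundle. Differentiating $\la v,Y\ra=\la X,Y\ra=0$ shows that $\nabla$ has the form \eqref{e:conn}. Now apply \eqref{e:OX} and the uniqueness in Lemma \ref{l:T}.
\end{proof}

If $Xa+Y+vb$ is parallel in $\cT_\om$, then
\begin{equation}\label{e:par}
\nabla^{\cD}Y=-\theta a,\qquad TY=0 .
\end{equation}
For $\ep=0$, the parallel sections with $a=0$ are exactly the $Y+vb$ with $\nabla^{\cD}Y=0$ and $db=\la\theta,Y\ra$. Note that $\la\theta,Y\ra$ is closed in this case whenever $Y$ is parallel.

\begin{pro}\label{p:inv}
Let $\om$ and $\om'$ be Einstein forms of the same structure, of any signs. Near each point of their common domain there is an isomorphism of tractor bundles $\cT_\om\cong\cT_{\om'}$, unique up to sign.
\end{pro}

\begin{proof}
Let $P^+\subset\PSp(p+1,q+1)$ be the stabilizer of a null line, and let $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ be the corresponding grading. We use the equivalence theorem for parabolic geometries \cite[Theorem 3.1.14 and \S4.3.3]{CS}: passing to the underlying structure is an equivalence between regular normal Cartan geometries of type $(\PSp(p+1,q+1),P^+)$ and pseudo-conformal quaternionic structures of signature $(p,q)$.

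The frames of $\cT_\om$ adapted to $\cL$, taken modulo $\pm1$, form a Cartan geometry of this type over the given structure. It suffices to show that it is regular and normal. Use a frame adapted to the splitting $X\HH\oplus\cD\oplus(v+\frac\ep2X)\HH$, whose outer summands are null. By \eqref{e:conn}, $V$ corresponds to $\fg_{-2}$ and $\cD$ to $\fg_{-1}$. The curvature function is therefore $T\in\Lambda^2\fg_1\otimes\mathfrak{sp}(p,q)$. It has homogeneity $2$, so the geometry is regular. The codifferential is
\[
\partial^*(Z_1\we Z_2\otimes A)=-Z_2\otimes[Z_1,A]+Z_1\otimes[Z_2,A]-[Z_1,Z_2]\otimes A .
\]
On $T$, the first two terms give the Ricci contraction. The last gives the contractions with the three K\"ahler forms. All of these vanish for a hyperk\"ahler curvature tensor, so $\partial^*T=0$.
\end{proof}

In particular the vanishing of $T$ at a point does not depend on the Einstein form. We call $M$ \emph{flat} if $T\equiv0$.

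\section{Developing map}\label{s:dev}

Let $M$ be locally Einstein. On a coordinate ball as in Lemma \ref{l:T}(3), every germ of a parallel section of $\cT_\om$ extends to the whole ball. Indeed, parallel transport along the rays from the base point of the germ gives an analytic section which is parallel on an open set. So the germs of parallel sections form a local system, whose transition maps are defined up to sign by Proposition \ref{p:inv}.

On $\tM$ we can therefore identify the local spaces of parallel sections with one Hermitian space $\cP\neq0$, compatibly up to sign. Choose each gluing isomorphism of Proposition \ref{p:inv} so that it induces the identity on $\cP$. The cocycle condition then holds. We obtain a tractor bundle $\cT$ on $\tM$ with $\Omega\cL=0$, whose space of parallel sections is $\cP$, and every germ of a parallel section comes from $\cP$. We also regard $\cP$ as a subbundle of $\cT$. Each deck transformation has two lifts to $\cT$, which differ by sign and act isometrically on $\cP$.

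By Lemma \ref{l:tractor}, the Einstein forms of sign $\ep$ on a connected open set come exactly from the vectors $v\in\cP$ with $\la v,v\ra=-\ep$ which are nowhere orthogonal to $\cL$ on that set. In particular
\begin{equation}\label{e:free}
\la\cP,\cL_x\ra\neq0\qquad\text{for every }x\in\tM .
\end{equation}
Let $\cP^*$ be the real dual of $\cP$. By \eqref{e:free} we have an $\HH^*$-equivariant map
\begin{equation}\label{e:Phi}
\Phi:\cL^\times\to\cP^*-\{0\},\qquad\Phi(X)=\re\la X,\cdot\,\ra .
\end{equation}
It induces the \emph{developing map} $\dev:\tM\to(\cP^*-\{0\})/\HH^*=\HP^k$.

\begin{lemma}\label{l:vertex}
If $\cL_x\subset\cP$ at one point $x$, then $M$ is flat.
\end{lemma}

\begin{proof}
Choose an Einstein form near $x$ and a parallel section $Xa+Y+vb$ which equals $X$ at $x$. By \eqref{e:par}, $Y(x)=0$ and $\nabla^{\cD}Y=-\theta$ at $x$. Moreover $TY=0$, so $\iota_YT=0$ by pair symmetry.

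Take an $\im\HH$-valued function $t$ with $t(x)=0$ and $dt=\om$ at $x$, and put $Z=Y-\xi(t)$. Then $Z(x)=0$ and the linear part of $Z$ at $x$ is $-\mathrm{Id}$. Also $\iota_Z\Omega=0$, so the Bianchi identity gives $(\iota_Zd^\nabla+d^\nabla\iota_Z)\Omega=0$. If $\phi_s$ is the flow of $Z$ and $\tau_s$ is parallel transport along its orbits, this means that
\[
\Omega(u,u')=\tau_s^{-1}\,\Omega(\phi_{s*}u,\phi_{s*}u')\,\tau_s .
\]
Near $x$ the flow contracts exponentially. So $\phi_{s*}u$ and $\phi_{s*}u'$ tend to $0$ as $s\to\infty$. The orbits have finite length, so $\tau_s^{\pm1}$ stay bounded. Hence $\Omega=0$ near $x$. Then $\dim_\HH\cP=n+2$, and $\cT$ is flat everywhere.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $T$ vanishes on a nonempty open set, then $\cP=\cT$. So $M$ is flat, and $\dev(x)$ is the null line $\cL_x\subset\cP$. This is (i).

Otherwise $\cP\cap\cL=0$ everywhere, by Lemma \ref{l:vertex}. At a point where $T\neq0$, the common kernel of the operators $\Omega(u,u')$ is a proper quaternionic subspace containing $\cP\oplus\cL$. Hence $k+2\leq n+1$. If $e\in\cP$ annihilates the image of $d\Phi$ at $X$, then $e\in X\RR$ by \eqref{e:solder}, so $e=0$. Thus $\Phi$ and $\dev$ are submersions. Examples with $k=n-1$ are given in Remark \ref{r:examples}.
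\end{proof}

\section{Model spaces}\label{s:model}

\subsection{Twisted products}
The \emph{space forms} of sign $\delta$ and dimension $4k+3$ are
\begin{align*}
\Sigma&=\{s\in\HH^{k+1}\mid\la s,s\ra=\delta\},&\om_\Sigma&=\la s,ds\ra&&(\delta=\pm1),\\
\Sigma&=\{(t,w)\in\im\HH\times\HH^k\},&\om_\Sigma&=dt+\im\la w,dw\ra&&(\delta=0).
\end{align*}
The Hermitian forms are nondegenerate and may have any signature for which $\Sigma$ is nonempty. Each $\Sigma$ is simply connected and qc-Einstein of sign $\delta$. Its Reeb fields generate a free proper action of $K$, where $K=\Sp(1)$ for $\delta=\pm1$ and $K=\im\HH$ for $\delta=0$.

\begin{definition}
Let $(N,\om_N)$ be qc-Einstein of sign $\ep$ with complete Reeb fields, and let $\Sigma$ be a space form of sign $-\ep$. By \eqref{e:reeb} the fields $\xi_N(a)-\xi_\Sigma(a)$ generate an action of $K$ on $N\times\Sigma$, which is free and proper. The \emph{twisted product} is $N*\Sigma=(N\times\Sigma)/K$. Its structure is defined by the pullbacks of $\om_N+\om_\Sigma$ under local sections.
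\end{definition}

It is a fiber bundle over $\Sigma/K$ with fiber $N$.

\begin{lemma}\label{l:model}
$N*\Sigma$ has Einstein forms of sign $\ep$ near every point. Its signature is the sum of those of $N$ and $\Sigma$, and it is flat if and only if $N$ is flat. If $\ep=0$, it has a global Einstein form with complete Reeb fields. If $\ep=\pm1$, then $\HH^{k+1}$ is a nondegenerate subspace of $\cP$ which is nowhere orthogonal to $\cL$.
\end{lemma}

\begin{proof}
For $\ep=0$ the twisted product is $N\times\HH^k$ with the form $\om_N+\im\la w,dw\ra$, and the assertions are immediate.

For $\ep=\pm1$ consider the bundle $\cE\oplus\HH^{k+1}$ on $N\times\Sigma$, where $\cE$ is the bundle \eqref{e:cone} of $N$ and the second summand is trivial. The section $X=z+s$ is null, $\la X,\nabla X\ra=\om_N+\om_\Sigma$, and $\Omega X=0$. The form $\nabla X$ is an isomorphism onto $z^{\perp_\RR}\oplus s^{\perp_\RR}$, a complement of $X\RR$ in $X^{\perp_\RR}$. It maps the tangent spaces of the $K$-orbits onto $X\im\HH$.

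The curvature is the tensor $T$ of $N$, so its contraction with vectors tangent to the orbits is zero. As the orbits are simply connected, the bundle descends to a tractor bundle on $N*\Sigma$. Near the image of $(x_0,s_0)$, apply Lemma \ref{l:tractor}(2) to the constant section $v=s_0$.
\end{proof}

\begin{remark}\label{r:examples}
(a) The flat model $S^{3+4p,4q}$ is $S^{4p+3}*S^{4q+3}$, where the second sphere lies in a negative definite space.

(b) The canonical $\mathrm{SO}(3)$-bundles over the complex projective plane and the complex hyperbolic plane are nonflat quaternionic $CR$ manifolds, of types $(7,0)$ and $(3,4)$. (Compare \cite{BG}.) Their twisted products with space forms of dimension $4n-1$ give every signature $(p,q)$. These have rank at least $n-1$ by Lemma \ref{l:model}, and hence exactly $n-1$. This completes the proof of Theorem A.

(c) Let $N$ be a compact simply connected $3$-Sasakian manifold other than the round sphere. Let $\Gamma\subset\Sp(k,1)$ be a torsion free uniform lattice \cite{Bo}, and put $\Sigma=\Sp(k,1)/\Sp(k)$. Then $(N*\Sigma)/\Gamma$ is a closed nonflat pseudo-conformal quaternionic $CR$ manifold of positive definite type. For $k\geq1$, Myers' theorem shows that no finite covering of it has a global quaternionic $CR$ structure of this type.
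\end{remark}

\subsection{Recognition of a twisted product}
We use the following standard fact about flat Ehresmann connections.

\smallskip
\noindent$(*)$ {\em Let $s:F\to\Sigma$ be a submersion into a connected simply connected manifold, and let $\cH$ be an integrable complement of $\ker ds$. Suppose that $F$ is compact, or that $ds|\cH$ is isometric for Riemannian metrics on $F$ and $\Sigma$ with $F$ complete. Then $F\cong N\times\Sigma$, where $N$ is a fiber and the leaves of $\cH$ are the sets $\{x\}\times\Sigma$.}
\smallskip

Indeed, under either hypothesis all paths lift to $\cH$, so every leaf covers $\Sigma$.

\begin{pro}\label{p:split}
Let $M$ be closed, locally Einstein and nonflat, with $q=0$ or with $\pi_1(M)$ finite. Suppose that $\cP$ is nondegenerate. Suppose also that for some $\ep=\pm1$ the orthogonal projection $X_\cP$ satisfies $\ep\la X_\cP,X_\cP\ra<0$ for all $X\in\cL^\times$. Then $\tM\cong N*\Sigma$, where $\Sigma=\{s\in\cP\mid\la s,s\ra=-\ep\}$ and $N$ is simply connected of sign $\ep$. The map $\dev$ is the projection to $\Sigma/\Sp(1)$.

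If $\pi_1(M)$ is finite, then $N$ is compact. If $q=0$, then $N$ is complete and has a cocompact automorphism group.
\end{pro}

\begin{proof}
The set $F=\{X\in\cL\mid\la X_\cP,X_\cP\ra=-\ep\}$ is a principal $\Sp(1)$-bundle over $\tM$, so it is simply connected. On $F$ write $X=z+s$, where $z$ is a section of $\cP^\perp$ and $s:F\to\Sigma$. Then $\la z,z\ra=\ep$. By \eqref{e:solder},
\[
(\nabla z,ds):TF\longrightarrow(z^{\perp_\RR}\cap\cP^\perp)\oplus T\Sigma
\]
is an isomorphism. Since $\Omega$ annihilates $X$ and $\cP$, we have $d^\nabla\nabla z=\Omega z=0$. Hence $\cH=\ker\nabla z$ is an integrable complement of $\ker ds$. Put $\om_1=\la z,\nabla z\ra$ and $\theta_1=\nabla z-\ep z\om_1$. Then
\begin{equation}\label{e:om1}
d\om_1=\la\nabla z\we\nabla z\ra=-\ep\,\om_1\we\om_1+\la\theta_1\we\theta_1\ra .
\end{equation}

If $\pi_1(M)$ is finite, then $F$ is compact. If $q=0$, then $\{z,s\}^\perp$ is positive definite, so $g_F=|\om_1|^2+|\theta_1|^2+s^*g_\Sigma$ is a Riemannian metric. The lifts of the deck transformations preserve it and act cocompactly, so it is complete. In both cases $(*)$ gives $F=N\times\Sigma$.

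The contractions of $\om_1$ and $d\om_1$ with $\cH$ vanish. So $\om_1$ is the pullback of a form $\om_N$, which is Einstein of sign $\ep$ by \eqref{e:om1}. Also $\la X,\nabla X\ra=\om_N+\om_\Sigma$. The generator of the principal action corresponding to $a\in\im\HH$ has $\nabla z=za$ and $ds=sa$, so it equals $\ep(\xi_N(a)-\xi_\Sigma(a))$. Thus the Reeb fields of $N$ are complete and $\tM=N*\Sigma$. The description of $\dev$ follows from \eqref{e:Phi}.

If $q=0$, then $g_F$ is the product metric, so $N$ is complete. The lifted deck transformations preserve $\cH$ and $\om_1$, and hence act cocompactly on $N$ by automorphisms.
\end{proof}

\section{Uniformization in definite signature}\label{s:def}

We prove Theorem B. In this section $M$ is closed, locally Einstein and nonflat, of signature $(n,0)$, and $\Gamma=\pi_1(M)$. Since $\cT$ has signature $(n+1,1)$, there are three possibilities. The space $\cP$ has signature $(k,1)$, or it is positive definite, or it is positive semidefinite with a radical of quaternionic dimension one.

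\subsection{The nondegenerate cases}
Suppose that $\cP$ has signature $(k,1)$. This holds whenever there is an Einstein form of sign $1$. Then $\cP^\perp$ is positive definite, and by Lemma \ref{l:vertex} every $X\in\cL^\times$ has a nonzero component in it. Hence $\la X_\cP,X_\cP\ra<0$, and Proposition \ref{p:split} applies with $\ep=1$.

The manifold $N$ is complete and its cone is Ricci flat. So $N$ is an Einstein manifold of positive Ricci curvature, and it is compact by Myers' theorem. The lifts of $\Gamma$ act properly discontinuously and cocompactly on $N\times\Sigma$, and therefore on $\Sigma=\Sp(k,1)/\Sp(k)$. This gives (i).

If $\cP$ is positive definite, then $\la X_\cP,X_\cP\ra>0$ by \eqref{e:free}. Proposition \ref{p:split} with $\ep=-1$ gives (iii).

\subsection{Absence of similarities}
For the rest of the section $\cP$ has radical $v\HH$. In signature $(n+1,1)$ orthogonal null vectors are proportional. So $v$ is nowhere orthogonal to $\cL$, by Lemma \ref{l:vertex}. It defines a global Einstein form $\om$ of sign $0$ on $\tM$. Since the radical is invariant, there are constants $\lambda_\gamma\in\HH^*$ with
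\[
\gamma^*\om=\bar\lambda_\gamma\,\om\,\lambda_\gamma\qquad(\gamma\in\Gamma).
\]
The local leaf spaces of $V$ are Ricci flat of dimension $4n$. For basic functions and for $T$, the symbols $\nabla$ and $\Delta$ refer to these leaf spaces. The next statement is false for flat $M$, as the quotient of the punctured Heisenberg group by a dilation shows.

\begin{pro}\label{p:sim}
$|\lambda_\gamma|=1$ for all $\gamma\in\Gamma$.
\end{pro}

\begin{proof}
Say that a function or tensor $u$ has \emph{weight} $m$ if $\gamma^*u=|\lambda_\gamma|^mu$ for all $\gamma$. Then $g^{\cD}$ has weight $2$ and $|\om|^2$ has weight $4$. The volume density $\mu$ of $g$ has weight $Q=4n+6$.

\emph{Step 1. The Reeb fields are complete.}
By Theorem A and analyticity, $T$ has no zero of infinite order. As $M$ is compact, there is $J$ such that $T,\nabla T,\dots,\nabla^JT$ have no common zero. With $L=(J+2)!$ put
\[
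f=\Bigl(\sum_{j=0}^J|\nabla^jT|^{2L/(j+2)}\Bigr)^{1/L}.
\]
This function is smooth, positive, basic and of weight $-2$. The metric $g_f=f|\theta|^2+f^2|\om|^2$ is $\Gamma$-invariant, hence complete. The Reeb fields are Killing fields for $g_f$, so they are complete. They generate an action $\phi_t$ of $t\in\im\HH$, which is normalized by $\Gamma$.

\emph{Step 2. A positive solution of weight $2-Q$.}
Put $Eu=\operatorname{div}_\mu(f\operatorname{grad}_{g_f}u)$. The operator $E$ is elliptic, symmetric with respect to $\mu$, and commutes with every $\phi_t$. Locally $\mu$ is the product of the volume of the leaf space and a Haar measure of $\im\HH$, so $E=\Delta$ on basic functions.

The operator $f^{-1}E$ descends to $M$ and annihilates the constants. On a closed connected manifold, the formal adjoint of a real second order elliptic operator without zeroth order term annihilates a positive function $\psi$. This is the Krein--Rutman theorem; compare \cite{Ga}. With respect to the invariant density $f^{Q/2}\mu$, the adjoint of $f^{-1}E$ is $\psi\mapsto f^{-Q/2}E(f^{Q/2-1}\psi)$. Thus
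\[
G=f^{Q/2-1}\psi>0
\]
has weight $2-Q$ and satisfies $EG=0$.

\emph{Step 3. $G$ is basic.}
Since $f$ is basic,
\[
1\leq\kappa:=\sup_{x,t}\frac{G(\phi_tx)}{G(x)}\leq\frac{\max\psi}{\min\psi}.
\]
Choose $(x_j,t_j)$ along which the quotient tends to $\kappa$. Applying elements of $\Gamma$, we may assume that the $x_j$ lie in a compact set. The functions $\kappa G-G\circ\phi_{t_j}$ are nonnegative solutions of $Eu=0$, and their values at $x_j$ tend to $0$. By Harnack's inequality, $G\circ\phi_{t_j}\to\kappa G$ locally uniformly. In the inequality $G(\phi_{t_j}\phi_{t_i}x)\leq\kappa G(x)$ let $j\to\infty$ and then $i\to\infty$. We get $\kappa^2\leq\kappa$. So $\kappa=1$ and $G$ is basic.

\emph{Step 4. Bochner's formula.}
The basic function $b=G^{1/(2-Q)}$ has weight $1$, and $h=|\nabla b|^2$ has weight $0$. The equation $\Delta G=0$ reads $\Delta b=(Q-1)h/b$. The function $h$ descends to $M$ and attains its maximum. At a maximum point $\nabla h=0$, and Bochner's formula on the leaf space gives
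\[
0\geq\tfrac12\Delta h=|\nabla^2b|^2+g^{\cD}(\nabla b,\nabla\Delta b)
\geq\Bigl(\frac{(Q-1)^2}{4n}-(Q-1)\Bigr)\frac{h^2}{b^2}.
\]
Since $Q-1>4n$, we conclude that $h\equiv0$. So $b$ is a positive constant of weight $1$, which proves the proposition.
\end{proof}

\subsection{The Heisenberg factor}
By Proposition \ref{p:sim}, the metric $g$ is $\Gamma$-invariant and complete. Since $\cP\subset v^\perp$, the remark after \eqref{e:par} identifies $\cP/v\HH$ with the space of parallel sections of $\cD$. Let $Y_1,\dots,Y_k$ be an orthonormal basis of this space over $\HH$. Choose $w:\tM\to\HH^k$ with $dw_j=\la Y_j,\theta\ra$. Then $v$ and the $Y_j+v\bar w_j$ form a basis of $\cP$, and $\dev=[1:w]$.

Let $\Sigma=\im\HH\times\HH^k$ be the positive definite space form of sign $0$. On $F=\tM\times\im\HH$, with second coordinate $t$, put
\[
s=(t,w):F\to\Sigma,\qquad\om_2=s^*\om_\Sigma,\qquad\om_1=\om-\om_2,\qquad\theta_1=\theta-\sum_jY_j\,dw_j .
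\]
Then $d\om_1=\la\theta_1\we\theta_1\ra$. Hence $\cH=\Null\om_1\cap\Null d\om_1$ is an integrable complement of $\ker ds$. The metric $g_F=|\om_1|^2+|\theta_1|^2+s^*g_\Sigma$ dominates both $s^*g_\Sigma$ and the pullback of $\frac12g$. So it is complete, and $(*)$ gives $F=N\times\Sigma$.

As in Proposition \ref{p:split}, $\om_1$ is the pullback of an Einstein form $\om_N$ of sign $0$, and $N$ is complete and simply connected. The translations in $t$ are generated by $\xi_\Sigma(a)-\xi_N(a)$, and $\om=\om_N+\om_\Sigma$. Therefore
\[
\tM\cong N*\Sigma .
\]
By the choice of the $Y_j$, the bundle $\cD_N$ has no nonzero parallel section.

Let $\gamma\in\Gamma$ and $\lambda=\lambda_\gamma$. Since $\gamma$ preserves $g$ and $V$, it acts isometrically on the parallel sections of $\cD$. So it acts on $w$ by a Euclidean isometry, and $\gamma^*\la dw\we dw\ra=\bar\lambda\la dw\we dw\ra\lambda$. Hence there is a function $\tau$ on $\tM$ with
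\[
d\tau=\bar\lambda\,\im\la w,dw\ra\,\lambda-\gamma^*\im\la w,dw\ra .
\]
The lift $(x,t)\mapsto(\gamma x,\bar\lambda t\lambda+\tau(x))$ pulls $\om_i$ back to $\bar\lambda\om_i\lambda$ for $i=1,2$. These lifts and the translations in $t$ preserve $\cH$ and generate a group acting cocompactly on $F$. So $N$ has a cocompact group $\Lambda$ of isometries which rotate $\om_N$ by constants.

\begin{pro}\label{p:compact}
$N$ is compact, and its Reeb fields generate a locally free action of a $3$-torus.
\end{pro}

\begin{proof}
Write $\dim N=4m+3$, where $m=n-k\geq1$. Let $A$ be the closure of the group of Reeb flows in the isometry group of $N$. It is a connected abelian Lie group which acts properly, preserves $\om_N$, and is normalized by $\Lambda$. Functions invariant under $A$ are basic, and on them the Laplacian of $N$ equals $\Delta$.

\emph{Step 1. $N/A$ is compact.}
We follow \cite{CG}. The quotient is a proper geodesic space on which $\Lambda$ acts cocompactly. If it is not compact, it contains a line $\sigma$. Let $d_r$ be the distance in $N$ from the orbit $\sigma(r)$. Off this orbit and its cut locus, Bochner's formula on the leaf space gives $(\Delta d_r)'\leq-(\Delta d_r)^2/(4m)$ along the gradient lines. Hence $\Delta d_r\leq4m/d_r$. As $d_r$ is locally semiconcave off the orbit, this inequality holds there in the sense of distributions.

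The Busemann functions $b_\pm=\lim_{r\to\infty}(d_{\pm r}-r)$ are therefore basic and superharmonic. Their sum is nonnegative and vanishes over $\sigma$. By the minimum principle, $b_+=-b_-$ is harmonic, and so it is smooth. Like every smooth Busemann function it satisfies $|\nabla b_+|=1$. Bochner's formula now shows that $\nabla b_+$ is a nonzero parallel section of $\cD_N$, a contradiction.

\emph{Step 2. $\dim A=3$.}
Let $Z$ be a Killing field from the Lie algebra of $A$. The function $\nu=\om_N(Z)$ is $A$-invariant and
\[
d\nu=-\iota_Zd\om_N=-2\im\la\theta Z,\theta\ra .
\]
These are the equations of a hyperk\"ahler moment map on the leaf space. Any two components of $\nu$ are the real and imaginary parts of a holomorphic function for one of the K\"ahler structures. So $\nu$ is harmonic, and it is constant by Step 1 and the maximum principle. Then $\theta Z=0$, and $Z=\xi(\nu)$ is a Reeb field.

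\emph{Step 3. $A$ is compact.}
By Steps 1 and 2, $A$ acts locally freely and $N/A$ is a closed hyperk\"ahler orbifold of dimension $4m>0$. Suppose that $A$ is not compact. Then there is a nontrivial homomorphism $\chi:A\to\RR$, with differential $\chi_*:\im\HH\to\RR$. Since the action is proper, averaging with a cutoff function gives a smooth $h:N\to\RR$ with $h(ax)=h(x)+\chi(a)$ for $a\in A$. The form $\chi_*\om_N-dh$ descends to $N/A$. Its differential is a nonzero multiple of a K\"ahler form, which contradicts Stokes' theorem. So $A$ is a $3$-torus and $N$ is compact.
\end{proof}

It follows that $w:\tM\to\HH^k$ is a fiber bundle with compact fiber $N$. Hence $\Gamma$ acts properly discontinuously and cocompactly on $\HH^k$. This gives (ii). In all three cases $N$ is nonflat by Lemma \ref{l:model}, and Theorem B is proved. \qed

\section{Uniformization with finite fundamental group}\label{s:finite}

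Now the signature is arbitrary. The point is that compactness of $\tM$ excludes null vectors from $\cP$.

\begin{pro}\label{p:definite}
Let $M$ be a closed nonflat pseudo-conformal quaternionic $CR$ manifold with finite fundamental group. Then $\cP$ is negative definite.
\end{pro}

\begin{proof}
Put $\beta=\nabla X$ on $\cL^\times$. By \eqref{e:solder} there is a positive density $\mu$ on $\cL^\times$ defined by
\[
\mu(u_1,\dots,u_{4n+7})=\operatorname{vol}_\cT(X',\beta u_1,\dots,\beta u_{4n+7}),
\]
where $X'$ is any vector with $\re\la X,X'\ra=1$. It is homogeneous of degree $4n+6$ under real dilations.

The map $\Phi$ of \eqref{e:Phi} is a submersion, by the proof of Theorem A. It is proper, because it is homogeneous and $\tM$ is compact. Hence it is onto $\cP^*-\{0\}$. Integration over the fibers gives $\Phi_*\mu=\rho\cdot(\text{Lebesgue measure})$. Here $\rho$ is smooth and positive on $\cP^*-\{0\}$, and homogeneous of degree
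\[
4n+6-4(k+1)=4(n-k)+2>0 .
\]
In particular the level sets of $\rho$ are bounded.

Since $M$ has Einstein forms of sign $1$, there is $e\in\cP$ with $\la e,e\ra=-1$. Suppose that $v\in\cP$ is null and nonzero. Define a parallel skew-Hermitian endomorphism of $\cT$ by
\[
S=\begin{cases}v\,\mathbf i\,\la v,\cdot\,\ra&\text{if }\la v,\cP\ra\neq0,\\
v\la e,\cdot\,\ra-e\la v,\cdot\,\ra&\text{if }\la v,\cP\ra=0.\end{cases}
\]
In both cases $S$ preserves $\cP$, and $S|\cP$ is nonzero with square zero.

As $SX\in X^{\perp_\RR}$, there is a vector field $Z$ on $\cL^\times$ with $\beta(Z)=SX$. Since $d^\nabla\beta=\Omega X=0$, we have
\[
\nabla_ZX=SX,\qquad(\iota_Zd^\nabla+d^\nabla\iota_Z)\beta=S\beta .
\]
So the flow of $Z$, lifted by parallel transport, changes $X$ and $\beta$ by the same isometry $\exp(tS)$. It therefore preserves $\mu$. Under $\Phi$ it corresponds to the linear flow $\varphi\mapsto\varphi\circ(1-tS)$ on $\cP^*$, and it is complete because $\Phi$ is proper. The linear flow preserves Lebesgue measure, and hence preserves $\rho$. But it has unbounded orbits, a contradiction.

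Thus $\cP$ has no nonzero null vector. As it contains $e$, it is negative definite.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $M$ is flat, then $\dev$ is a covering of the simply connected manifold $S^{3+4p,4q}$, and Remark \ref{r:examples}(a) gives the assertion with $j=q$. Otherwise Proposition \ref{p:definite} and \eqref{e:free} show that $\la X_\cP,X_\cP\ra<0$ on $\cL^\times$. Apply Proposition \ref{p:split} with $\ep=1$. The space form is $S^{4k+3}$, with signature $(0,k)$. So $j=k\leq q$, and $N$ has signature $(p,q-k)$.
\end{proof}

\section{Examples of indefinite signature}\label{s:ex}

We prove Theorem D. Let $B$ be a $K3$ surface with a hyperk\"ahler metric and curvature $R$, so that $TB$ is a Hermitian quaternionic line bundle. On the total space of $TB$, let $u$ be the tautological section of the pullback of $TB$, and let $\theta_B$ be the differential of the projection. Let $W$ be a Hermitian space of signature $(p-1,q-1)$. On $\im\HH\times TB\times W$ put
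\[
\om=dt+2\im\la u,\theta_B\ra+\im\la w,dw\ra .
\]
Then $d\om=\la\theta\we\theta\ra$ with $\theta=(\theta_B,\nabla u,dw)$. Here $TB\oplus TB\oplus W$ carries the Hermitian form
\[
\la(y_1,y_2,y_3),(y_1',y_2',y_3')\ra=\la y_1,y_2'\ra+\la y_2,y_1'\ra+\la y_3,y_3'\ra
\]
of signature $(p,q)$. So $\om$ is an Einstein form of sign $0$.

The map $\gamma(t,u,w)=(4t,4u,2w)$ satisfies $\gamma^*\om=4\om$. Let $\tM$ be the complement of the zero section $\{t=0,u=0,w=0\}\cong B$. It is simply connected, because the codimension is $4n-1\geq7$. Thus $M=\tM/\la\gamma\ra$ is a closed locally Einstein manifold with $\pi_1(M)=\ZZ$.

\begin{lemma}\label{l:exP}
$M$ is nonflat. The space $\cP$ consists of the sections $Y+v(\la w,Y\ra+c)$ with constants $Y\in W$ and $c\in\HH$.
\end{lemma}

\begin{proof}
The connection
\[
\nabla^{\cD}(y_1,y_2,y_3)=(\nabla y_1,\ \nabla y_2+R(u,\theta_B)y_1,\ dy_3)
\]
is $\HH$-linear and metric. It satisfies $d^{\cD}\theta=0$ by the first Bianchi identity. So $T$ is block triangular with diagonal $(R,R,0)$, and it annihilates $W$.

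On a dense open set $R\neq0$. There the common kernel of $R$ is a proper subspace of a quaternionic line, so it is zero. Hence the common kernel of $T$ is $W$ on this set. If $Xa+Y+vb$ is parallel, the second equation of \eqref{e:par} shows that $Y$ takes values in $W$. The first then gives $a=0$ and $dY=0$. The remark after \eqref{e:par} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
The section $e$ in Lemma \ref{l:exP} satisfies
\begin{equation}\label{e:affine}
\la e,e\ra=\la Y,Y\ra,\qquad\la e,X\ra=\la Y,w\ra+\bar c .
\end{equation}
If $q\geq2$, we can take $\la Y,Y\ra=-1$ and choose $c$ so that $\la e,X\ra\neq0$ at any given point. So $M$ is then a pseudo-conformal quaternionic $CR$ manifold.

Suppose that $\tM$ is a twisted product of sign $\ep$. We use Lemma \ref{l:model}, together with the fact that $w:\tM\to W$ is onto.

If $\ep=0$, there is a global Einstein form with complete Reeb fields. It comes from some $e\in\cP$ for which $\la e,X\ra$ has no zero. By \eqref{e:affine}, $Y=0$. So the form is $\bar\lambda\om\lambda$ with $\lambda$ constant, and its Reeb flows are the translations in $t$. These run into the deleted zero section, a contradiction.

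If $\ep=\pm1$, there is a nondegenerate subspace $\cP_0\subset\cP$ which is nowhere orthogonal to $\cL$. It meets the radical $v\HH$ trivially. So the vectors $Y$ belonging to a basis of $\cP_0$ are linearly independent, and the corresponding functions $\la Y,w\ra+\bar c$ have a common zero. At such a point $\cP_0$ is orthogonal to $\cL$, again a contradiction.
\end{proof}

\end{document}
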